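\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Mixing Times for the Blume-Capel Model via Spin Reversal]{Mixing Times for the Mean-Field Blume-Capel Model via Monotonicity and Spin Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60J10; Secondary 60K35}

\begin{abstract}
Kovchegov, Otto and Titus located the boundary between rapid and slow mixing for the Glauber dynamics of the mean-field Blume-Capel model, using aggregate path coupling and large deviations. We give a short, self-contained proof of their result, with the same rapid mixing constant, that needs neither tool. The main observation is that the chain started from the all-plus state is at least as likely to be in a given configuration of positive magnetization as in its spin reversal. A one-step drift inequality then makes the mean magnetization decay geometrically. The argument covers the continuous and discontinuous phase transition regions together, and its bounds hold for every system size.
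\end{abstract}

\maketitle

\section{Introduction}

The mixing time of a Markov chain measures how long the chain must run before it can be used as a sample from its stationary distribution. For the Glauber dynamics of a spin system, one would like to read this time off from the equilibrium phase diagram. In the mean-field Ising model this is possible, since rapid mixing ends exactly at the critical temperature \cite{LLP}, \cite{DLP1}. When the phase transition is of first order, metastable states slow the dynamics down before the transition is reached.

Kovchegov, Otto and Titus \cite{KOT} proved this for the mean-field Blume-Capel (BC) model \cite{Blu}, \cite{Cap}, which has transitions of both kinds \cite{EOT}. They showed that the mixing time passes from $O(n\log n)$ to exponential at the critical curve in the second-order region, and at the metastable curve in the first-order region. The hard part is rapid mixing in the first-order region, where some neighboring configurations drift apart under the natural coupling and path coupling \cite{BD} does not apply. Their method, \emph{aggregate path coupling}, sums the one-step estimates along a path, shows that the sum contracts if one endpoint has small magnetization, and uses a large deviation principle to keep a stationary copy of the chain at such an endpoint. See \cite{KO1} for extensions, and \cite{KO2} for a survey which also corrects the path metric (Remark 5.6 there).

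Other treatments of mean-field dynamics first drive the chain into a neighborhood of equilibrium, keep it there by concentration estimates, and then couple locally. This is the approach to the Potts model in \cite{CDLLPS} and to a general class of chains in the recent work of Jonasson \cite{Jon}. These longer arguments yield cutoff, which we do not address.

In this paper we prove the mixing time results of \cite{KOT} by following a single number, the mean total spin $m_t$ of the chain started from the all-plus state. Monotonicity bounds the distance to stationarity by $2m_t$. One step of the dynamics shrinks a positive total spin, in expectation, by a factor $\lambda<1$. This inequality is reversed for negative total spin, so it cannot simply be averaged. However, we show that each configuration of positive total spin is at least as likely as its reversal. Pairing the two gives $m_{t+1}\le\lambda m_t$, and rapid mixing follows. No paths, localization or estimates on the Gibbs measure are involved.

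Several ingredients are borrowed. The coupling and the linear bound (\ref{eqn:chord}) appear in \cite{KOT}. Trapping all trajectories between the two extreme ones is the device of Propp and Wilson \cite{PrW}. The increasing density of a monotone chain started from its top state is central to the work of Peres and Winkler \cite{PW}. The closest precedents for our argument concern the mean-field Ising model. Levin, Luczak and Peres \cite[Section 2]{LLP} prove the corresponding drift inequality, but obtain the decay of the mean magnetization from contraction between all neighbors. Ding, Lubetzky and Peres \cite{DLP2} use symmetry and monotonicity to see that the mean magnetization stays nonnegative. Our contribution is the pointwise comparison in Lemma \ref{lemma:reversal} and its use in place of contraction.

Section \ref{bc} describes the model and gives one formula for the two threshold curves. Section \ref{mt} defines the dynamics and computes the drift of the total spin. Section \ref{mc} introduces the coupling and proves the spin reversal inequality. Rapid mixing is proved in Section \ref{rapid}, and slow mixing in Section \ref{slow}.

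\section{Mean-field Blume-Capel model} \label{bc}

Fix an inverse temperature $\beta>0$ and an interaction strength $K>0$. For $\omega\in\Omega^n=\{-1,0,1\}^n$, let $S(\omega)=\sum_{j=1}^n\omega_j$ be the total spin. The BC model is the probability measure
\[
\pi(\omega)=\frac{1}{Z_n(\beta,K)}\exp\Big[-\beta\sum_{j=1}^n\omega_j^2+\frac{\beta K}{n}S(\omega)^2\Big].
\]
Its phase diagram is described in \cite{EOT} through the free energy functional
\[
G_{\beta,K}(z)=\beta Kz^2-c_\beta(2\beta Kz),\qquad\text{where}\quad
c_\beta(w)=\log\frac{e^\beta+2\cosh w}{e^\beta+2}.
\]
Let $\beta_c=\log 4$. For $\beta\le\beta_c$ the transition is continuous and occurs at
\[
K_c^{(2)}(\beta)=\frac{e^\beta+2}{4\beta}.
\]
For $\beta>\beta_c$ the transition is discontinuous. It is preceded by the \emph{metastable critical value} $K_1(\beta)$, defined as the unique $K$ for which $G_{\beta,K}'(z)=G_{\beta,K}''(z)=0$ has a solution $z>0$.

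To treat both cases at once, define $K_*=K_*(\beta)$ by
\begin{equation}\label{eqn:kstar}
\frac{1}{2\beta K_*}=\sup_{w>0}\frac{c_\beta'(w)}{w},\qquad\text{where}\quad c_\beta'(w)=\frac{2\sinh w}{e^\beta+2\cosh w}.
\end{equation}
The function $c_\beta'$ is increasing and less than $1$, and by definition
\begin{equation}\label{eqn:chord}
c_\beta'(w)\le\frac{w}{2\beta K_*}\qquad\text{for all } w\ge0.
\end{equation}
The following lemma serves only to match $K_*$ with the usual critical values. The calculation is that of \cite[Theorem 3.5 and Lemma 3.9]{EOT}, and we include it for completeness.

\begin{lemma}\label{lemma:kstar}
We have $K_*(\beta)=K_c^{(2)}(\beta)$ for $\beta\le\beta_c$, and $K_*(\beta)=K_1(\beta)$ for $\beta>\beta_c$.
\end{lemma}

\begin{proof}
The derivative of $c_\beta'(w)/w$ has the sign of $q(w)=wc_\beta''(w)-c_\beta'(w)$. We have $q(0)=0$, $q(\infty)=-1$, and
\[
q'(w)=wc_\beta'''(w)=\frac{2w\sinh w}{(e^\beta+2\cosh w)^3}\,\big(e^{2\beta}-8-2e^\beta\cosh w\big).
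\]
The last factor decreases on $[0,\infty)$ from $(e^\beta-4)(e^\beta+2)$ to $-\infty$.

If $\beta\le\beta_c$, then $q<0$ on $(0,\infty)$. The supremum in (\ref{eqn:kstar}) is therefore $c_\beta''(0)=2/(e^\beta+2)$, which gives $K_*=K_c^{(2)}(\beta)$.

If $\beta>\beta_c$, then $q$ first increases and then decreases to $-1$. So it has exactly one positive zero $w_*$, and the supremum is attained there. With $w=2\beta Kz>0$, the equations $G_{\beta,K}'(z)=G_{\beta,K}''(z)=0$ read
\[
c_\beta'(w)/w=c_\beta''(w)=1/(2\beta K).
\]
They hold if and only if $w=w_*$ and $K=K_*$.
\end{proof}

\section{Glauber Dynamics and Mixing Times} \label{mt}

At each step, the Glauber dynamics $(X_t)$ picks a uniformly random vertex $i$ and resamples its spin from $\pi$ conditioned on the other spins. Suppose the current configuration is $\omega$, and put $s=S(\omega)-\omega_i$ and $w=2\beta Ks/n$. The new spin equals $\pm1$ with probability
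\[
p_{\pm1}(s)=\frac{e^{\pm w}}{e^{w}+e^{-w}+e^{\beta-\beta K/n}},
\]
and equals $0$ otherwise. Note that $p_{+1}$ is increasing and $p_{-1}$ is decreasing. The transition matrix $P$ is reversible with respect to $\pi$. Both $P$ and $\pi$ are invariant under permutations of the vertices and under the \emph{spin reversal} $\omega\mapsto-\omega$. As in \cite{LPW}, for $0<\ve<1$ we set
\[
d(t)=\max_{\sigma\in\Omega^n}\|P^t(\sigma,\cdot)-\pi\|_{TV},\qquad
t_{mix}(\ve)=\min\{t: d(t)\le\ve\}.
\]

The mean of the new spin is the odd function
\[
\varphi(s)=p_{+1}(s)-p_{-1}(s)=\frac{2\sinh w}{e^{\beta-\beta K/n}+2\cosh w}.
\]
Comparing denominators with (\ref{eqn:kstar}) and then using (\ref{eqn:chord}), we find that for $s\ge0$,
\begin{equation}\label{eqn:phi}
c_\beta'(w)\le\varphi(s)\le e^{\beta K/n}c_\beta'(w)\le\theta_n\frac{s}{n},
\qquad\text{where}\quad \theta_n=e^{\beta K/n}\frac{K}{K_*}.
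\end{equation}
The mean total spin after one step from $\omega$ is
\begin{equation}\label{eqn:M}
M(\omega):=\E_\omega[S(X_1)]=\Big(1-\frac1n\Big)S(\omega)+\frac1n\sum_{i=1}^n\varphi\big(S(\omega)-\omega_i\big).
\end{equation}

\begin{lemma}\label{lemma:drift}
Let $\lambda=1-(1-\theta_n)/n>0$. The function $M$ satisfies $M(-\omega)=-M(\omega)$, it vanishes when $S(\omega)=0$, and
\[
M(\omega)\le\lambda S(\omega)\qquad\text{when } S(\omega)>0.
\]
\end{lemma}

\begin{proof}
Since $\varphi$ is odd, so is $M$. If $S(\omega)=0$, then $\omega$ has equally many spins $+1$ and $-1$, and the terms in (\ref{eqn:M}) cancel. If $S(\omega)>0$, then the numbers $S(\omega)-\omega_i$ are nonnegative and add up to $(n-1)S(\omega)$. By (\ref{eqn:phi}), the sum in (\ref{eqn:M}) is at most $\theta_nS(\omega)$.
\end{proof}

\section{Monotone Coupling and Spin Reversal} \label{mc}

Write $\sigma\le\tau$ if $\sigma_j\le\tau_j$ for all $j$, and let $\one$ be the all-plus configuration. We run the chains $X_t^\sigma$ from all starting points $\sigma$ together. At each step they use the same vertex $i$ and the same independent uniform variable $U\in[0,1]$. A chain whose spins off $i$ add up to $s$ gives vertex $i$ the spin
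\[
-1\ \text{ if } U\le p_{-1}(s),\qquad +1\ \text{ if } U>1-p_{+1}(s),\qquad 0\ \text{ otherwise}.
\]
For fixed $U$ this spin is nondecreasing in $s$. Hence
\begin{equation}\label{eqn:mono}
\sigma\le\tau\quad\Longrightarrow\quad X_t^\sigma\le X_t^\tau\ \text{ for all } t.
\end{equation}
The first consequence is a standard bound in terms of $m_t=\E[S(X_t^{\one})]$.

\begin{lemma}\label{lemma:sandwich}
For all $t\ge0$, $d(t)\le2m_t$.
\end{lemma}

\begin{proof}
By (\ref{eqn:mono}), every chain lies between $X_t^{-\one}$ and $X_t^{\one}$, including one started from an independent sample of $\pi$. If these two extreme configurations differ, their total spins differ by at least $1$. The coupling inequality and the reversal symmetry give
\[
d(t)\le\Prob\{X_t^{\one}\ne X_t^{-\one}\}\le\E\big[S(X_t^{\one})-S(X_t^{-\one})\big]=2m_t.\qedhere
\]
\end{proof}

The second consequence is the inequality that replaces aggregate path coupling.

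\begin{lemma}\label{lemma:reversal}
If $S(\omega)>0$, then $P^t(\one,\omega)\ge P^t(\one,-\omega)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Change $S(\omega)$ of the $+1$ spins of $\omega$ to $-1$, and call the result $\omega'$. Then $\omega'\le\omega$. The change interchanges the number of $+1$ spins and the number of $-1$ spins, so $\omega'$ is a permutation of $-\omega$. By (\ref{eqn:mono}), $X_t^{\omega'}=\one$ forces $X_t^\omega=\one$. Therefore
\[
P^t(-\omega,\one)=P^t(\omega',\one)\le P^t(\omega,\one).
\]
Multiply by $\pi(-\omega)/\pi(\one)=\pi(\omega)/\pi(\one)$ and use reversibility.
\end{proof}

\section{Rapid Mixing for Both Phase Transition Regions} \label{rapid}

We now combine the drift of the total spin with the two lemmas of Section \ref{mc}.

\begin{thm}\label{thm:rapid}
For all $\beta,K>0$, $n\ge1$ and $t\ge0$, the Glauber dynamics of the mean-field Blume-Capel model satisfies
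\[
d(t)\le 2n\exp\Big[-\Big(1-e^{\beta K/n}\frac{K}{K_*(\beta)}\Big)\frac tn\Big].
\]
\end{thm}

\begin{proof}
For $S(\omega)>0$, let $\Delta_t(\omega)=P^t(\one,\omega)-P^t(\one,-\omega)$. This is nonnegative by Lemma \ref{lemma:reversal}. The functions $S$ and $M$ are both odd and both vanish where $S=0$. Pairing $\omega$ with $-\omega$ and applying Lemma \ref{lemma:drift}, we obtain
\begin{align*}
m_{t+1}=\sum_{\omega}P^t(\one,\omega)M(\omega)
&=\sum_{\omega:\,S(\omega)>0}\Delta_t(\omega)M(\omega)\\
&\le\lambda\sum_{\omega:\,S(\omega)>0}\Delta_t(\omega)S(\omega)=\lambda m_t.
\end{align*}
Since $m_0=n$, Lemma \ref{lemma:sandwich} gives $d(t)\le2n\lambda^t\le2ne^{-(1-\theta_n)t/n}$.
\end{proof}

The rapid mixing theorems of \cite[Sections 5 and 6]{KOT} follow, with a lower bound on $n$ that does not depend on $\ve$.

\begin{cor}\label{cor:rapid}
Suppose that either
\begin{itemize}
\item[(a)] $\beta\le\beta_c$, $K<K_c^{(2)}(\beta)$ and $0<\alpha<\big(K_c^{(2)}(\beta)-K\big)/K_c^{(2)}(\beta)$, or
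\item[(b)] $\beta>\beta_c$, $K<K_1(\beta)$ and $0<\alpha<\big(K_1(\beta)-K\big)/K_1(\beta)$.
\end{itemize}
Then there is $n_0=n_0(\beta,K,\alpha)$ such that for all $n\ge n_0$ and all $\ve\in(0,1)$,
\[
t_{mix}(\ve)\le\frac{n}{\alpha}\big(\log n+\log(1/\ve)\big).
\]
\end{cor}

\begin{proof}
By Lemma \ref{lemma:kstar}, in both cases we can fix $\alpha'$ with $\alpha<\alpha'<1-K/K_*$. For large $n$ we have $1-\theta_n\ge\alpha'$, and Theorem \ref{thm:rapid} gives
\[
t_{mix}(\ve)\le\frac{n}{\alpha'}\big(\log(n/\ve)+\log2\big)+1.
\]
The right side is at most $(n/\alpha)\log(n/\ve)$ once $(1/\alpha-1/\alpha')\log n\ge1+(\log2)/\alpha'$.
\end{proof}

\section{Slow Mixing} \label{slow}

When $K>K_*$, the drift (\ref{eqn:M}) is positive on an interval of positive magnetizations, and the chain started from $\one$ needs exponential time to cross that interval. We show this by the classical exponential moment method for processes with drift \cite{Haj}, which is also used in \cite{Jon}. It replaces the large deviation and bottleneck estimates of \cite[Section 7]{KOT}.

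\begin{thm}\label{thm:slow}
Suppose that either {\em (a)} $\beta\le\beta_c$ and $K>K_c^{(2)}(\beta)$, or {\em (b)} $\beta>\beta_c$ and $K>K_1(\beta)$. Then there is $r=r(\beta,K)>0$ such that for all $n\ge1$,
\[
t_{mix}(1/4)\ge\frac{1}{16}e^{rn}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lemma:kstar}, $K>K_*$. So by (\ref{eqn:kstar}) there are $a,\delta>0$ with
\[
c_\beta'(2\beta Ka)=a+2\delta<1.
\]
Put $\eta=\delta/4$, $V(\omega)=e^{-\eta S(\omega)}$ and $\kappa=e^{-\eta((a+\delta)n-2)}$. We claim that
\begin{equation}\label{eqn:V}
\E_\omega[V(X_1)]\le V(\omega)+\kappa\qquad\text{whenever } S(\omega)\ge an+1.
\end{equation}
The increment $D=S(X_1)-S(\omega)$ satisfies $|D|\le2$. If $S(\omega)>(a+\delta)n$, then $V(X_1)\le\kappa$. If $an+1\le S(\omega)\le(a+\delta)n$, then (\ref{eqn:phi}) gives $\varphi(S(\omega)-\omega_i)\ge a+2\delta$ for every $i$, so $\E_\omega[D]\ge\delta$ by (\ref{eqn:M}). Since $e^x\le1+x+x^2$ for $|x|\le1$,
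\[
\E_\omega[e^{-\eta D}]\le1-\eta\delta+4\eta^2=1.
\]
Thus (\ref{eqn:V}) holds in both cases.

Start the chain at $\one$, and let $T$ be the first time that $S(X_t)<an+1$. Since $V(\one)\le\kappa$, (\ref{eqn:V}) implies $\E[V(X_{t\wedge T})]\le(t+1)\kappa$. On the event $\{T\le t\}$ we have $V(X_{t\wedge T})\ge e^{-\eta(an+1)}$. As $\eta<1/8$, Markov's inequality yields
\[
\Prob\{T\le t\}\le(t+1)e^{3\eta-\eta\delta n}\le2(t+1)e^{-rn},\qquad\text{where } r=\delta^2/4.
\]
By symmetry $\pi\{S>0\}\le1/2$, and hence
\[
d(t)\ge\Prob\{S(X_t)>0\}-\pi\{S>0\}\ge\frac12-2(t+1)e^{-rn}.
\]
At $t=t_{mix}(1/4)$ this gives $t+1\ge e^{rn}/8$. Finally $t\ge1$, because $d(0)\ge1-\pi(\one)\ge1/2$, and so $2t\ge e^{rn}/8$.
\end{proof}

Corollary \ref{cor:rapid} and Theorem \ref{thm:slow} together recover the mixing time phase diagram of \cite{KOT}. For every $\beta$, the mixing time is $O(n\log n)$ below the curve $K=K_*(\beta)$ and at least exponential in $n$ above it. The two regions of the phase diagram differ only in where the supremum in (\ref{eqn:kstar}) is reached: in the limit $w\to0$ when the transition is continuous, and at a positive $w$ when it is discontinuous.

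\end{document}
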